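# Leading two-loop corrections to the Higgs strahlung process from electron–positron collisions in extended Higgs models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop corrections to $e^+e^-\to hZ$ that grow as the fourth power of the masses of the additional Higgs bosons, for arbitrary electron and $Z$ polarizations. We treat the Higgs singlet model (HSM), the inert doublet model (IDM) and the two Higgs doublet model (2HDM) near the alignment limit, with arbitrary mass splittings. In the doublet models, only the part induced by the one-loop Higgs self-coupling has been included so far. We derive the remaining part, which is of the same order, and give it in closed form for degenerate masses and for the IDM with a light dark matter candidate. For a degenerate inert doublet or a $Z_2$-odd singlet at $\sqrt s=240$ GeV, it cancels between a quarter and a half of the self-coupling effect. It reaches $-0.8\%$ of the cross section for an inert doublet of 500 GeV, compared with an expected accuracy of $0.3\%$.

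## I. Introduction

The cross section for $e^+e^-\to hZ$ is expected to be measured to about $0.3\%$ at a future Higgs factory [1]. Its deviation from the standard model (SM), $\Delta R^{hZ}=\sigma_{\rm NP}/\sigma_{\rm SM}-1$, was calculated at next-to-leading order (NLO) in the HSM, the IDM and the 2HDM by Aiko, Kanemura and Mawatari [2]; see also Refs. [1,3]. Even without Higgs mixing, it reaches several percent when the additional scalars obtain much of their mass from electroweak symmetry breaking. The quartic couplings are then large, and two-loop terms become relevant.

Such terms are known for the Higgs self-coupling [4], the $\rho$ parameter [5] and $h\to\gamma\gamma$ [6,7]. For the $hZZ$ vertex they are known only in part. The dependence of the cross section on the self-coupling modifier $\kappa_\lambda$ was found in Ref. [8], and a subset of the two-loop diagrams of the $Z_2$-symmetric HSM was evaluated in Ref. [9]. The most advanced treatment we know is Ref. [10]. For the $Z_2$-symmetric HSM it includes the two-loop external-leg and vacuum expectation value (VEV) corrections. For the IDM and the 2HDM it supplements the one-loop vertex with insertions of the one-loop $\kappa_\lambda$ [11].

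In this paper, we obtain the complete two-loop correction at leading order in the heavy masses in all three models. The $\kappa_\lambda$ insertion is one of two contributions at this order, and we reduce the other to a single loop function. Our method combines the Higgs low-energy theorem [12] with the derivative expansion of the effective action, which was carried to two loops for one scalar field in Ref. [13].

Section II defines the models, and Sec. III derives the general result. Section IV gives closed forms and their size, and Sec. V concludes. Loop functions and cross-checks are collected in the appendices.

## II. Models with non-minimal Higgs sectors

### A. Heavy-scalar regime

Let $m$ be the mass scale of the additional scalars, and let $E$ stand for $\sqrt s$ and the SM masses. We define

$$
\ell=\frac1{16\pi^2},\qquad \epsilon=\frac{\ell m^2}{v^2},\qquad v=(\sqrt2G_F)^{-1/2}.
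$$

We take $m\gg E$ and allow quartic couplings of order $m^2/v^2$. We assume CP conservation and a CP-even mixing angle of at most one-loop size, $O(\epsilon)$. Our aim is the full $O(\epsilon^2)$ term of $\Delta R^{hZ}$. The electroweak inputs are $\alpha_{\rm em}$, $G_F$ and $m_Z$, as in Ref. [2].

The doublet with the VEV is $\Phi=\big((G_1+iG_2),\,(\phi+h+iG^0)\big)^T/\sqrt2$. Here $\phi$ is a background field with vacuum value $\phi_0$, and a prime denotes $d/d\phi$. The heavy real fields $\chi_i$ ($i=1,\dots,n$) have squared masses $x_i(\phi)$. The third and fourth derivatives of the potential are $g_{ijk}$ and $\lambda_{ijkl}$. Parameters are $\overline{\rm MS}$ at the scale $Q$ unless stated otherwise, and $L_x=\ln(x/Q^2)$.

### B. Higgs singlet model

The potential is

$$
V=m_\Phi^2|\Phi|^2+\lambda|\Phi|^4+\mu_{\Phi S}|\Phi|^2S+\lambda_{\Phi S}|\Phi|^2S^2+t_SS+\tfrac12M^2S^2+\mu_SS^3+\lambda_SS^4,
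$$

with $\langle S\rangle=0$. Thus $n=1$, and

$$
x_S=M^2+\lambda_{\Phi S}\phi^2,\quad g_{hSS}=x_S',\quad g_{SSS}=6\mu_S,\quad \lambda_{SSSS}=24\lambda_S .
$$

In formulae common to all models we write $H$ for $S$.

### C. Two Higgs doublet model and inert doublet model

In the Higgs basis, with $\Phi_2=\big((\chi_1+i\chi_2),\,(H+iA)\big)^T/\sqrt2$,

$$
\begin{aligned}
V={}&Y_1|\Phi|^2+M^2|\Phi_2|^2+\tfrac12Z_1|\Phi|^4+\tfrac12Z_2|\Phi_2|^4+Z_3|\Phi|^2|\Phi_2|^2+Z_4|\Phi^\dagger\Phi_2|^2\\
&+\Big[\tfrac12Z_5(\Phi^\dagger\Phi_2)^2+\big(Y_3+Z_6|\Phi|^2+Z_7|\Phi_2|^2\big)\Phi^\dagger\Phi_2+{\rm h.c.}\Big].
\end{aligned}
$$

Here $n=4$, $x_\pm=M^2+Z_3\phi^2/2$ and $x_{H,A}=x_\pm+(Z_4\pm Z_5)\phi^2/2$. With $w_{H,A}=(x_{H,A}-x_\pm)/\phi$, the large cubic couplings are

$$
\begin{aligned}
V_3={}&\tfrac12h\sum_ix_i'\chi_i^2+\tfrac12Z_7\phi\,H\sum_i\chi_i^2\\
&+w_HH(G^0A+G_1\chi_1+G_2\chi_2)+w_AA(G_1\chi_2-G_2\chi_1-G^0H),
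\end{aligned}\tag{2.1}
$$

where the sums run over all four heavy fields. Among these fields, $\lambda_{iijj}=Z_2(1+2\delta_{ij})$.

The IDM has $Y_3=Z_6=Z_7=0$ and $Z_2=\lambda_2$. In the aligned 2HDM with a softly broken $Z_2$ symmetry, $|Z_7|v^2=2|(m_H^2-M^2)\cot2\beta|$ at leading order. In that model, the $M^2$ of Ref. [2] exceeds ours by $m_h^2/2$ at tree level.

The small Higgs mass and the small mixing fix $m_\Phi^2$, $\lambda$, $\mu_{\Phi S}$, $t_S$, $Y_1$, $Y_3$, $Z_1$ and $Z_6$ to be of one-loop size, up to terms suppressed by $E^2/m^2$. They can therefore be dropped inside the heavy loops below.

## III. Two-loop corrections to the process $e^+e^-\to hZ$

### A. Helicity-dependent cross section

We use the large-mass expansion [14]. It expresses each diagram as a sum of terms in which subgraphs containing all heavy lines are Taylor expanded in the light masses and momenta. These *hard* subgraphs are the vertices of an effective theory of the SM fields.

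Count a gauge field as one derivative. By dimensional analysis, an $N$-loop hard scalar vertex with $2j$ derivatives scales as $m^2v^2\epsilon^N(\partial/m)^{2j}$. A loop of light fields supplies a factor $\ell E^2/v^2$. The two-loop terms then fall into three classes.

1. **Hard vertices in tree graphs.** The potential ($j=0$) only affects $\phi_0$ and $m_h$, which are fixed by the inputs. The terms with $j=1$ give $O(\epsilon^2)$. Those with $j\ge2$ are suppressed by $E^2/m^2$.
2. **A one-loop hard vertex in a light loop.** This gives $\epsilon^2(E^2/m^2)^j$, so only the potential survives. Its quartic and higher terms can only renormalize $m_h$. What remains is the shift of the $hhh$ coupling.
3. **Hard loops with an extra gauge or Yukawa interaction.** One factor $\epsilon$ is replaced by $\ell E^2/v^2$, so these are suppressed by $E^2/m^2$.

We therefore need only

$$
\mathcal L=\tfrac12K(\phi)(\partial\phi)^2+\tfrac14g^2F_W(\phi)W^+_\mu W^{-\mu}+\tfrac18g_Z^2F_Z(\phi)Z_\mu Z^\mu-U(\phi),
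$$

with $K$ and $F_{W,Z}$ at two loops and $U$ at one loop. Muon decay fixes $\phi_0$ through $F_W(\phi_0)=v^2$. The $hZZ$ vertex is $2\kappa_Zm_Z^2/v$, and at $\phi=\phi_0$

$$
\kappa_Z=\frac{\sqrt{F_W}\,F_Z'}{2F_Z\sqrt K},\qquad \rho=\frac{F_W}{F_Z}.\tag{3.1}
$$

At fixed inputs, $g_Z^2=4\rho m_Z^2/v^2$, and the weak mixing angle obeys $\bar s^2\bar c^2=s_W^2c_W^2/\rho$. For electron helicity $\sigma$, the tree graph thus rescales the cross section by

$$
R_\sigma=\rho\,\kappa_Z^2\left[\frac{g_\sigma(\bar s^2)}{g_\sigma(s_W^2)}\right]^2,\qquad g_+(t)=t,\quad g_-(t)=t-\tfrac12 .
$$

The one-loop potential $\frac\ell4\sum_ix_i^2(L_{x_i}-\frac32)$ gives the known shift [11]

$$
\Delta\kappa_\lambda=\frac{\ell v}{6m_h^2}\sum_i\frac{x_i'^3}{x_i}.
$$

For $Z$ polarization $P=T,L$, we arrive at

$$
\Delta R^{hZ}_{\sigma P}=\Delta R^{hZ}_{\sigma P}\big|_{\rm NLO}+\big[R_\sigma\big]_{\epsilon^2}+C_P(s)\,\Delta\kappa_\lambda .\tag{3.2}
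$$

The omitted two-loop terms are $O(\epsilon^2E^2/m^2)$, up to logarithms. The first term is the result of Ref. [2] at zero mixing, with its full momentum dependence. It must be evaluated with the same parameter definitions as the second term, which is the $O(\epsilon^2)$ part of $R_\sigma$.

The coefficient $C_P=\partial\ln\sigma/\partial\kappa_\lambda$ is given in Appendix B. Its unpolarized value at 240 GeV is $C\simeq0.014$ [1,8]. It remains to calculate $K$ and $F_{W,Z}$.

### B. The loop function

We work in Euclidean space with $d=4-2\eta$. Let $P_x(u)$ be the propagator with squared mass $x$ at separation $u$, and let $G$ be the propagator in the background. The two-loop effective action is

$$
\Gamma_2=\frac18\int\lambda_{ijkl}G_{ij}G_{kl}-\frac1{12}\iint g_{ijk}\,g_{lmn}\,G_{il}G_{jm}G_{kn}.\tag{3.3}
$$

In the hard part, $h$ and the Goldstone bosons are massless. Every sunset graph has a massive line, so its $u$ integral converges at large distances.

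Define $\ell\,\mathbf J(x)=P_x(0)\propto x^{1-\eta}$ and $\ell^2\,\mathbf I(x,y,z)=\int d^du\,P_xP_yP_z$. The renormalized functions are $J=x(L_x-1)$ and $I$, where [15]

$$
\mathbf I=I+\frac{\mathbf J(x)+\mathbf J(y)+\mathbf J(z)}{\eta}+\frac{x+y+z}{2}\Big(\frac1{\eta^2}-\frac1\eta\Big)+O(\eta).\tag{3.4}
$$

The proper-time representation gives $u^2P_x=4(x\partial_x^2+\eta\partial_x)P_x$. This operator annihilates $\mathbf J$, so

$$
\frac1d\int d^du\,u^2P_xP_yP_z=\ell^2\Big[\frac1{2\eta}-\frac14+W(x,y,z)\Big],\qquad W\equiv x\,\partial_x^2I.\tag{3.5}
$$

Hence $W$ is symmetric in its arguments. Its general form is in Appendix A. In particular,

$$
W(x,y,0)=1-\frac{xL_x-yL_y}{x-y},\qquad W(x,x,x)=1-\tfrac23c_0-L_x,
$$

with $c_0=\frac4{\sqrt3}{\rm Cl}_2(\pi/3)\simeq2.344$.

Apart from the moment (3.5), $\mathbf I$ will enter only through second and third derivatives with respect to one mass. Their poles come from $\mathbf J/\eta$ in Eq. (3.4). They cancel exactly against the one-loop graph with the mass counterterm $\frac{\ell}{2\eta}\sum_{jk}g_{ijk}^2$. The constant in Eq. (3.5) is removed by a two-loop rescaling of $\Phi$, as shown in Sec. III D.

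### C. The function $K$

For a slowly varying $\phi$, the mass matrix remains diagonal. Expanding the heat kernel about the midpoint of the two end points gives

$$
G_{ii}=\Big[1+\frac{(u\cdot\partial)^2x_i}{24}\,\partial_x-\frac{\partial^2x_i}{6}\,\partial_x^2-\frac{(\partial x_i)^2}{12}\,\partial_x^3\Big]P_x(u)\Big|_{x=x_i}.
$$

At one loop this yields $K=1+\ell\sum_ix_i'^2/(12x_i)$.

Two further effects only shift the masses in the one-loop action. The first is the figure-eight term of Eq. (3.3). The second is the mixing. Eliminating $H$ by its equation of motion gives $H=\vartheta(\phi-\phi_0)+\dots$, where $\vartheta=O(\epsilon)$ is the mixing angle at zero momentum. Off-diagonal mass terms do not contribute at first order. The shifted masses are

$$
\bar x_i=x_i+\frac\ell2\sum_j\lambda_{iijj}J(x_j)+\vartheta\,g_{Hii}\,(\phi-\phi_0).\tag{3.6}
$$

The tree-level kinetic term of $H$ also adds $\vartheta^2$ to $K$. Its contribution $H^2$ to $F$ vanishes at $\phi_0$ together with its first derivative.

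In the sunset term, the two vertices give $g^2+\frac14[g(u\cdot\partial)^2g-(u\cdot\partial g)^2]$, where $g=g_{ijk}$. After the $u$ integration, the two-derivative Lagrangian is

$$
-\frac{\ell^2}{12}\sum_{ijk}\Big\{\frac W4\big[g\,\partial^2g-(\partial g)^2\big]+g^2\sum_a\Big[\Big(\frac{W_a}{24}-\frac{I_{aa}}6\Big)\partial^2x_a-\frac{I_{aaa}}{12}(\partial x_a)^2\Big]\Big\}.
$$

Here $i,j,k$ run over all scalars and $W=W(x_i,x_j,x_k)$. The index $a$ labels the heavy lines of the graph, and as a subscript on $W$ or $I$ it denotes $\partial/\partial x_a$. Using $I_{aa}=W/x_a$ and integrating by parts, we find

$$
K=1+\vartheta^2+\ell\sum_i\frac{\bar x_i'^2}{12\bar x_i}+\ell^2K_S,\tag{3.7}
$$

$$
\begin{aligned}
K_S=\frac1{12}\sum_{ijk}\Big\{&g'^2W+\frac23gg'W'+\frac{g^2}{12}\sum_{a,b}x_a'x_b'W_{ab}\\
&-\frac13(g^2W)'\sum_a\frac{x_a'}{x_a}+\frac{g^2}6\sum_a\frac{x_a'^2}{x_a^2}\,(W+x_aW_a)\Big\}.
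\end{aligned}\tag{3.8}
$$

### D. The functions $F_W$ and $F_Z$

Take constant $\phi$ and a constant gauge field, $D_\mu=\partial_\mu+q_\mu T$. The action density then contains $\frac12Fq^2$. The real antisymmetric generator $T$ has the following independent nonzero entries:

$$
\begin{aligned}
F_W:&\quad T_{G_1h}=T_{G_2G^0}=T_{\chi_1H}=T_{\chi_2A}=1,\\
F_Z:&\quad T_{G^0h}=T_{G_1G_2}=T_{AH}=T_{\chi_1\chi_2}=1.
\end{aligned}
$$

It annihilates the singlet. The electromagnetic part of the $Z$ coupling is a pure gauge and drops out.

Each doublet field $i$ has exactly one partner $\tilde\imath$ under $T$. Put $\mu_i(\alpha)=\alpha x_i+(1-\alpha)x_{\tilde\imath}$. We expand $G=[(k-iqT)^2+x]^{-1}$ in $q$ and combine denominators with a Feynman parameter. The terms of first and second order are

$$
\begin{aligned}
G^{(1)}_{il}&=-T_{il}\,(q\cdot u)\int_0^1d\alpha\,P_{\mu_i},\\
G^{(2)}_{il}&=\delta_{il}\Big\{q^2\partial_{x_i}P_{x_i}-\int_0^1d\alpha\,\alpha\big[(q\cdot u)^2+2q^2\partial_{\mu_i}\big]P_{\mu_i}\Big\}.
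\end{aligned}
$$

An integration by parts in $\alpha$ gives

$$
\partial_{x_i}I-2\int_0^1 d\alpha\,\alpha\,\partial_{\mu_i}I=(x_i-x_{\tilde\imath})\int_0^1d\alpha\,\alpha^2\,\frac{W}{\mu_i}.
$$

The sunset graph contains either one $G^{(2)}$ or two $G^{(1)}$. The figure-eight graph and the mixing again act through Eq. (3.6). We obtain

$$
F=\phi^2+\ell\sum_{\rm heavy\ pairs}f(\bar x_i,\bar x_{\tilde\imath})+\ell^2F_S,\qquad f(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy,\tag{3.9}
$$

$$
\begin{aligned}
F_S={}&\frac12\sum_{ijk}g_{ijk}^2\int_0^1d\alpha\Big[\alpha-\alpha^2\,\frac{x_i-x_{\tilde\imath}}{\mu_i(\alpha)}\Big]W\big(\mu_i(\alpha),x_j,x_k\big)\\
&-\frac12\sum_{ijklm}g_{ijk}\,g_{lmk}\,T_{il}T_{jm}\int_0^1d\alpha\int_0^1d\beta\;W\big(\mu_i(\alpha),\mu_j(\beta),x_k\big).
\end{aligned}\tag{3.10}
$$

In the first sum $i$ runs over doublet fields only, and the $\alpha^2$ term is absent for light $i$.

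Suppose that all partners are degenerate. The couplings in Eq. (3.10) then combine into $\frac1{12}\sum(\delta_Tg_{ijk})^2$, where $\delta_Tg$ is the variation of the tensor $g$ under $T$. By $SU(2)$ invariance this equals $\frac{\phi^2}{12}\sum g_{ijk}'^2$, so

$$
F_S=\frac{\phi^2}{12}\sum_{ijk}g_{ijk}'^2\,W .\tag{3.11}
$$

The same identity applies, for any masses, to the constant in Eq. (3.5). That constant thus enters $K$ and $F/\phi^2$ with equal coefficients, and a rescaling of $\Phi$ removes it.

Equations (3.1), (3.2) and (3.6)–(3.10) give the complete $O(\epsilon^2)$ correction for arbitrary heavy masses.

## IV. Results

In both scenarios below $\rho=1$ to the order considered. Then $R_\sigma=\kappa_V^2=F'^2/(4FK)$ for either electron helicity.

### A. Degenerate additional Higgs bosons

We use on-shell parameters. The field-dependent pole masses are

$$
m_i^2(\phi)=\bar x_i+\ell\,\Pi_i,\qquad \Pi_i=-\tfrac12\sum_{jk}g_{ijk}^2\,{\rm Re}\,B_0(x_i;x_j,x_k).
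$$

As in Ref. [7], the light masses are set to zero in $B_0$. The $m_i^2$ therefore differ from the exact pole values by a relative $O(\epsilon\,m_h/m)$.

Let $m^2$ be the mean of the $m_i^2$, and define

$$
r=\frac{v}{2m^2\sqrt K}\,\frac{dm^2}{d\phi}.
$$

Then $2rm^2/v$ is the mean on-shell $h\chi\chi$ coupling, and $r=1-M^2/m^2$ at tree level. Splittings of one-loop size enter only at higher order.

Consider the sunset graphs with $k$ heavy lines whose couplings scale as $\phi^p$, with $p=0$ or $1$. Let $\mathcal G^2=\sum g_{ijk}^2$ over this class. Write $b={\rm Re}\,B_0(m^2)$ for the corresponding bubble and $L=L_{m^2}$. There are three classes:

| Class | $k$ | $p$ | $\mathcal G^2$ | $W$ | $b$ |
|---|---|---|---|---|---|
| $h\chi\chi$ | 2 | 1 | $12nr^2m^4/v^2$ | $-L$ | $2-L$ |
| $H\chi\chi$ (2HDM) | 3 | 1 | $18Z_7^2v^2$ | $1-\frac23c_0-L$ | $2-\frac\pi{\sqrt3}-L$ |
| $SSS$ (HSM) | 3 | 0 | $36\mu_S^2$ | $1-\frac23c_0-L$ | $2-\frac\pi{\sqrt3}-L$ |

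We have $x'/x=2r/\phi$, and homogeneity gives $\sum x_aW_a=-1$ and $\sum x_ax_bW_{ab}=1$. Equations (3.8) and (3.11) become

$$
K_S=\frac{\mathcal G^2}{12\phi^2}\Big[pW-\frac43pr+\frac{r^2}3-\frac{4k}3r(pW-r)+\frac23r^2(kW-1)\Big],\qquad F_S=\frac{\mathcal G^2}{12}\,pW.\tag{4.1}
$$

Let $K_1$ be the third term of Eq. (3.7). Then

$$
\kappa_V^2=1-\vartheta^2-K_1+K_1^2+\ell^2\big[(F_S/\phi)'-K_S\big].
$$

Now express $K_1$ through $m$ and $r$. The term $K_1^2$ cancels against the factor $\sqrt K$ in the definition of $r$. The shifts in Eq. (3.6) are absorbed, so $\lambda_S$ and $Z_2$ drop out. What remains is

$$
-K_1+K_1^2=-\frac n3\epsilon r^2+\frac{\ell^2}{3\phi^2}\big(r\phi\,\Pi'-r^2\Pi\big),\qquad \Pi=\sum_i\Pi_i,
$$

where each class contributes $-k\mathcal G^2b/6$ to $\Pi$.

In units of $\ell^2\mathcal G^2/(12v^2)$, this last term gives $-\frac{4k}3r(pb-r)+\frac{2k}3r^2b$, and $(F_S/\phi)'$ gives $pW-2pr$. Subtracting the bracket of Eq. (4.1), each class contributes

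$$
-\frac{\ell^2\mathcal G^2}{36v^2}\;r(2p-r)\,\big[1+2k(b-W)\big].
$$

The scale $Q$ has cancelled. The last factor equals $9$ for $k=2$ and $2c$ for $k=3$, where

$$
c=\frac72-\sqrt3\,\pi+\frac8{\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)\simeq2.746 .
$$

The result is

$$
\boxed{\;\kappa_V^2=1-\vartheta^2-\frac n3\,\epsilon r^2-3n\,\epsilon^2r^3(2-r)+D\;}\tag{4.2}
$$

with

$$
D_{\rm IDM}=0,\qquad D_{\rm 2HDM}=-c\,\ell^2Z_7^2\,r(2-r),\qquad D_{\rm HSM}=2c\,\ell^2r^2\mu_S^2/v^2 .
$$

All loop terms vanish in the decoupling limit.

In this scenario $\Delta\kappa_\lambda=\frac43n\epsilon r^3m^2/m_h^2$. For $\vartheta=0$, the whole two-loop term of Eq. (3.2) in the 2HDM is therefore

$$
\boxed{\;\Delta R^{hZ}_{(2)}=\Big[C_P(s)-\frac{9m_h^2}{64\pi^2v^2}\,(2-r)\Big(1+\frac c3\cot^22\beta\Big)\Big]\Delta\kappa_\lambda\;}\tag{4.3}
$$

The IDM and the $Z_2$-symmetric HSM follow by omitting the $\cot^22\beta$ term. The four Yukawa types of the 2HDM agree at this order.

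In the IDM and the $Z_2$-symmetric HSM, the Yukawa couplings are rescaled by $\kappa_f^2=F/(\phi^2K)$. It follows that

$$
\kappa_V^2-\kappa_f^2=\phi\,(F/\phi^2)'=-2n\,\epsilon^2r^3 .
$$

The universal one-loop rescaling of the Higgs couplings is thus broken at two loops. The difference comes from hard $hVV$ vertex diagrams. Even for a singlet, it is not contained in the external-leg and VEV corrections.

### B. Inert doublet model with a light scalar

We next take $m_A=m_{H^\pm}=m$, with the mass of $H$ and its on-shell coupling to $h$ negligible on the scale $m$. This is the dark matter scenario of Refs. [2,7]. The field $H$ now belongs to the effective theory. Its mass and $hHH$ coupling are fixed to be small, so its loops add nothing at $O(\epsilon^2)$.

Write $y=x_A=x_\pm$ and $L=L_y$. We keep $x=x_H$ as an infrared regulator, with $x'=0$. In two-loop terms, $y'=2y/\phi$ and $w\equiv w_H=-y/\phi$.

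Equation (4.1) for $K_S$ applies with $p=r=1$ to two classes. The $h\chi\chi$ graphs have $k=2$ and $\mathcal G^2=36y^2/\phi^2$. The $GH\chi$ graphs have $k=1$, $\mathcal G^2=18y^2/\phi^2$ and $W=1-L$. Their sum is

$$
K_S=\frac{y^2}{\phi^4}\Big[(3+L)-\frac L2\Big].
$$

Inserting Eq. (2.1) into Eq. (3.10) gives

$$
\begin{aligned}
F_S={}&y'^2\big[\tfrac34W(y,y,0)+A_{yx}(y)\big]+2wy'\,\overline W\\
&+w^2\big[\tfrac12W(x,y,0)+\overline{\overline W}+3A_{xy}(y)+A_{yx}(x)\big].
\end{aligned}
$$

With $\mu_\alpha=\alpha x+(1-\alpha)y$, the integrals are

$$
\overline W=\int_0^1\! d\alpha\,W(\mu_\alpha,y,0),\qquad \overline{\overline W}=\int_0^1\! d\alpha\, d\beta\,W(\mu_\alpha,\mu_\beta,0),
$$

$$
A_{xy}(z)=\int_0^1\! d\alpha\Big[\alpha-\frac{\alpha^2(x-y)}{\mu_\alpha}\Big]W(\mu_\alpha,z,0).
$$

For $x\to0$ the weight in $A_{yx}$ vanishes. Using $\int_0^1dt\,t\ln t/(1-t)=1-\zeta_2$, with $\zeta_2=\pi^2/6$, we find

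$$
\overline W=2-\zeta_2-L,\qquad \overline{\overline W}=\tfrac52-\zeta_2-L,\qquad A_{xy}(y)=(1-L)(\tfrac12-f_x)-1,
$$

where $f_x=\partial_xf(x,y)$. Hence

$$
F_S=\frac{y^2}{\phi^2}\Big[3\zeta_2-\frac{13}2-2L-3(1-L)f_x\Big].\tag{4.4}
$$

The last term is infrared singular. It combines with Eq. (3.9) to replace $\bar x$ by

$$
m_H^2(\phi)=x+\Big(3\ell\,\frac{y^2}{\phi^2}+\frac32\hat\lambda y\Big)(L-1),\qquad \hat\lambda=\ell\lambda_2 .
$$

This function and its derivative vanish at $\phi_0$ by assumption. The singularity therefore disappears, and $f=\bar y/2$ with $\bar y=y[1+\frac52\hat\lambda(L-1)]$. The same two conditions fix

$$
M^2=y\,(3\epsilon+\tfrac32\hat\lambda).\tag{4.5}
$$

With $\epsilon_0=\ell y/\phi_0^2$, we obtain at $\phi_0$

$$
\begin{aligned}
F/\phi^2&=1+\tfrac12\epsilon_0+\epsilon^2\big(3\zeta_2-\tfrac{13}2-2L\big)+\tfrac54\hat\lambda\epsilon(L-1),\\
\phi\,(F/\phi^2)'&=-7\epsilon^2+\hat\lambda\epsilon,\\
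K&=1+\epsilon_0+\epsilon^2\big(\tfrac12L-3\big)+\tfrac12\hat\lambda\epsilon(5L-1).
\end{aligned}
$$

To this order, $\kappa_V^2$ is the sum of the first two lines divided by the third:

$$
\kappa_V^2=1-\tfrac12\epsilon_0+\epsilon^2\big(3\zeta_2-10-\tfrac52L\big)+\tfrac14\hat\lambda\epsilon(1-5L).
$$

Finally, $m^2=\bar y-5\epsilon y(2-L)$ and $v^2=\phi_0^2(1+\epsilon/2)$. Eliminating $\epsilon_0$ cancels all logarithms and leaves

$$
\boxed{\;\kappa_V^2=1-\frac\epsilon2-\Big(\frac{61}4-\frac{\pi^2}2\Big)\epsilon^2-\frac{\lambda_2}{16\pi^2}\,\epsilon\;}\tag{4.6}
$$

In this scenario $\Delta\kappa_\lambda=4\epsilon m^2/m_h^2$.

### C. Size of the corrections

For $m_h=125.1$ GeV, $9m_h^2/(64\pi^2v^2)=0.0037$. In the IDM and the $Z_2$-symmetric HSM, the new term in Eq. (4.3) thus cancels a fraction $0.26\,(2-r)$ of the self-coupling effect at 240 GeV. This fraction is about one quarter for $r=1$ and one half for small $r$, independently of $m$ and $n$. In the 2HDM it is larger by the factor $1+0.92\cot^22\beta$.

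The table evaluates Eqs. (4.2) and (4.6) for $r=1$, $\vartheta=0$ and $C=0.014$. The entries are contributions to $\Delta R^{hZ}$ in percent, with the one-loop term taken in the heavy limit. The points are illustrative, and no experimental constraints are imposed.

| Model | $m$ [GeV] | One loop | $C\Delta\kappa_\lambda$ | Hard two-loop term |
|---|---|---|---|---|
| HSM ($Z_2$) | 500 | $-0.87$ | $+0.78$ | $-0.20$ |
| IDM, degenerate | 400 | $-2.23$ | $+1.28$ | $-0.34$ |
| IDM, degenerate | 500 | $-3.48$ | $+3.11$ | $-0.82$ |
| 2HDM, $\tan\beta=1.5$ | 400 | $-2.23$ | $+1.28$ | $-0.39$ |
| IDM, light $H$, $\lambda_2=1$ | 500 | $-1.31$ | $+2.34$ | $-0.72$ |

In the doublet models, the last column is at or above the expected experimental accuracy.

For large $\Delta\kappa_\lambda$, two known three-loop effects can be of similar size. They are the term $\delta Z_h(\Delta\kappa_\lambda)^2$, with $\delta Z_h$ from Appendix B, and the two-loop correction to $\kappa_\lambda$ [4]. Both can be added to Eq. (3.2) without double counting.

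## V. Conclusion

We have extended the NLO prediction for $e^+e^-\to hZ$ in the HSM, the IDM and the 2HDM by the complete two-loop term of order $m^4/(16\pi^2v^2)^2$. Equations (3.2) and (3.6)–(3.10) hold for arbitrary heavy masses and polarizations, and Eqs. (4.2), (4.3) and (4.6) give closed forms. In the on-shell parameters used here, the insertion of a loop-corrected $\kappa_\lambda$ alone overestimates the two-loop correction in all the cases tabulated.

The result requires heavy additional scalars and mixing of at most one-loop size. Two-loop terms of relative order $E^2/m^2$, including those from the top Yukawa and gauge couplings, have not been calculated. They matter when $rm^2$ is not large compared with $E^2$.

## Appendix A: Loop functions

Let $\Delta=x^2+y^2+z^2-2xy-2yz-2zx$ and

$$
\mathcal C=\int_0^1\frac{d^3\alpha\;\delta(1-\alpha_1-\alpha_2-\alpha_3)}{\alpha_2\alpha_3x+\alpha_3\alpha_1y+\alpha_1\alpha_2z},\qquad \mathcal C(x,x,x)=\frac{c_0}x .
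$$

The renormalized vacuum integral is [15]

$$
I=\sum_{\rm cyc}\Big[\tfrac12(x-y-z)L_yL_z+2xL_x-\tfrac52x\Big]-\tfrac12\Delta\,\mathcal C .
$$

Differentiating twice with

$$
\Delta\,\partial_x\mathcal C=-(x-y-z)\,\mathcal C+\frac{2xL_x+(y-x-z)L_z+(z-x-y)L_y}{x}
$$

gives

$$
W=1+\frac1\Delta\Big[2xyz\,\mathcal C-\sum_{\rm cyc}x(x-y-z)L_x\Big].
$$

## Appendix B: Dependence on the Higgs self-coupling

For completeness we give the coefficient first calculated in Ref. [8]. In the unitary gauge, the $hhh$ vertex enters the $hhZ$ triangle, the $hh$ bubble and the Higgs wave function. Define $a=3\ell m_h^2/v^2$ and

$$
\mathcal D=(1-\alpha-\beta)\big[(1-\alpha)m_Z^2-\beta s\big]+(\alpha+\beta-\alpha\beta)m_h^2-i0 .
$$

The first two graphs add $\Delta\kappa_\lambda\,(f_1g^{\mu\nu}+f_2k_Z^\mu p^\nu)$ to the tree structure $g^{\mu\nu}$, where $p$ is the total momentum. With integrals over $\alpha,\beta\ge0$ and $\alpha+\beta\le1$,

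$$
f_1=a\Big[\int d\alpha\,d\beta\Big(\frac{2m_Z^2}{\mathcal D}-\ln\frac{\mathcal D}{m_h^2}\Big)-1+\frac\pi{2\sqrt3}\Big],\qquad f_2=-2a\int d\alpha\,d\beta\,\frac{\alpha\beta}{\mathcal D}.
$$

The wave-function term is $\delta Z_h=-\frac32a\big(\frac{2\pi}{3\sqrt3}-1\big)\simeq-0.0015$. Then

$$
C_T=2\,{\rm Re}f_1+2\delta Z_h,\qquad C_L=C_T+\frac{2\sqrt s\,|\mathbf k_Z|^2}{E_Z}\,{\rm Re}f_2 .
$$

## Appendix C: Cross-checks

**Ordinary self-energies.** The functions $K$ and $F/\phi^2$ are also the $p^2$ derivatives of the $h$ and Goldstone two-point functions. The sunset term generates four topologies [16]: no mass insertion, one insertion, two insertions on one line, and two insertions on different lines. Their derivatives at $p=0$ follow from the four-dimensional angular averages

$$
\partial_{p^2}\Big\langle\frac1{(k+p)^2+x}\Big\rangle=\frac{-x}{(k^2+x)^3},\qquad \Big\langle\frac1{(k-l)^2}\Big\rangle=\frac1{k_>^2},\qquad \Big\langle\frac{k\cdot l}{(k-l)^2}\Big\rangle=\frac{k_<^2}{2k_>^2}.
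$$

We set $L=0$ and drop the constant of Eq. (3.5). For one $Z_2$-odd field with $g=x'$, the four contributions to $K_S$ are

$$
0,\qquad -\frac{g^2g'}{6x},\qquad \frac{g^4}{18x^2},\qquad \frac{13g^4}{144x^2}.
$$

Their sum agrees with Eq. (4.1).

For the scenario of Sec. IV B, with $t=\ln(x/y)$, the four contributions to $\phi^2F_S/y^2$ are

$$
\tfrac12-t,\qquad 6-4\zeta_2+2t,\qquad 6\zeta_2-\tfrac{23}2-\tfrac t2-3f_x,\qquad \zeta_2-\tfrac32-\tfrac t2 .
$$

Their sum reproduces Eq. (4.4).

**Published one-loop results.** The one-loop terms of $K$ and $F_W$ agree with Eq. (53) of Ref. [6]. For the degenerate IDM, the definitions of Sec. IV A give

$$
M^2-m^2(1-r)=m^2\big[\tfrac{10}3\epsilon r^3+3\hat\lambda\,(1-L+rL)\big].
$$

This relation and Eq. (4.5) agree with the corresponding limits of the on-shell counterterm in Eq. (18) of Ref. [7].

## References

[1] Anisha, F. Arco, S. Di Noi, C. Englert and M. Mühlleitner, arXiv:2609.04039; arXiv:2506.18555.

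[2] M. Aiko, S. Kanemura and K. Mawatari, arXiv:2109.02884.

[3] W. Xie et al., arXiv:1812.02597; H. Abouabid et al., arXiv:2009.03250.

[4] J. Braathen and S. Kanemura, arXiv:1903.05417; arXiv:1911.11507.

[5] S. Hessenberger and W. Hollik, arXiv:1607.04610; U. Haisch, S. Martellini and B. A. Stefanek, arXiv:2611.15807.

[6] G. Degrassi and P. Slavich, arXiv:2307.02476.

[7] M. Aiko, J. Braathen and S. Kanemura, arXiv:2307.14976.

[8] M. McCullough, arXiv:1312.3322.

[9] S. Sun, arXiv:1510.02309.

[10] H. Bahl, J. Braathen, M. Gabelmann, S. Heinemeyer, K. Radchenko Serdula, A. Verduras Schaeidt and G. Weiglein, arXiv:2603.26633.

[11] S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, arXiv:hep-ph/0408364.

[12] B. A. Kniehl and M. Spira, arXiv:hep-ph/9505225.

[13] J. Iliopoulos, C. Itzykson and A. Martin, Rev. Mod. Phys. 47 (1975) 165.

[14] V. A. Smirnov, Commun. Math. Phys. 134 (1990) 109; J. Fuentes-Martín, A. Palavrić and A. E. Thomsen, arXiv:2311.13630.

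[15] C. Ford, I. Jack and D. R. T. Jones, arXiv:hep-ph/0111190; S. P. Martin, arXiv:hep-ph/0111209; arXiv:hep-ph/0307101.

[16] S. P. Martin, arXiv:hep-ph/0312092.
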